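\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of uniform boundedness and type I blow-up\\
for non-scale-invariant superlinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two theorems of Fujishima and Kan on radial solutions of supercritical heat equations
in a ball are given a short proof.
The theorems state that global solutions are bounded and that blow-up is of type I,
for nonlinear terms whose growth rate lies below the Joseph--Lundgren exponent.
The main observation is an elementary bound on the number of intersections
of a solution with all regular steady states at once.
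Together with an affine rescaling and the Harnack inequality,
it makes the singular steady state, the quasi-scaling transformation
and the gradient estimates of the original proof unnecessary.
\end{abstract}

\section{Introduction}

This paper deals with the problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+f(u), & x\in\Omega,\ t>0,\\[2pt]
u(x,t)=k, & x\in\partial\Omega,\ t>0,\\[2pt]
u(x,0)=u_0(x), & x\in\Omega,
\end{array}
\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$,
with a constant $k\ge0$ and data $0\le u_0\in L^\infty(\Omega)$.
Our standing hypotheses on $f$ are that
$f\in C^{1,\alpha}_{\rm loc}([0,\infty))$ for some $\alpha\in(0,1)$,
that $f>0$ on $(0,\infty)$, and that
\[
F(u):=\int_u^\infty\frac{d\eta}{f(\eta)}<\infty\quad\mbox{for }u>0.
\]
We write $T\in(0,\infty]$ for the maximal existence time of the classical solution $u\ge0$, and put
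\[
M(t):=\|u(\cdot,t)\|_{L^\infty(\Omega)}.
\]
There are two basic questions about $M$.
If $T=\infty$, does $M$ stay bounded?
If $T<\infty$, is the blow-up of type I, that is,
does $F(M(t))\ge c\,(T-t)$ hold near $T$ for some $c>0$?
The second property compares $M$ with the solution $F^{-1}(T-t)$
of the equation $\varphi'=f(\varphi)$.

\subsection{Known results and motivation}

For $f(u)=u^p$ and $N\ge3$, the answers depend on the position of $p$ relative to
\[
p_{\rm S}:=\frac{N+2}{N-2},\qquad
p_{\rm JL}:=
\begin{cases}
\infty & \mbox{if }N\le10,\\
1+\dfrac{4}{N-4-2\sqrt{N-1}} & \mbox{if }N\ge11.
\end{cases}
\]
Both are affirmative for $p<p_{\rm S}$; see \cite{GK,QS},
and \cite{HZ,Souplet} for subcritical terms without scale invariance.
In the supercritical case, let $f$ behave at infinity like $u^p$ with $p_{\rm S}<p<p_{\rm JL}$,
or like $e^u$ with $3\le N\le9$.
Then radial global solutions in a ball are bounded \cite{CFG,FPo,FP,GV},
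and radial solutions with their maximum at the center blow up with type I rate \cite{CFG,FP,MM}.
For $p>p_{\rm JL}$ there are counterexamples to boundedness \cite{DGLV}
and, in the whole space, to the type I rate \cite{Mizoguchi}.

Fujishima and Kan \cite{FK} extended the affirmative supercritical results to a large class
that includes $u^p\log(e+u)$ and iterated exponentials.
Later work on such nonlinear terms \cite{Chabi,FII} studies the shape of type I blow-up.
To our knowledge, the proof in \cite{FK} is the only one available in this generality.
It has two long parts.
One constructs a singular steady state by the Schauder fixed point theorem.
The other estimates a nonlinear transform of $u$ and its gradient by means of an inequality
of Friedman and McLeod \cite{FM}, treating power-like and faster growth separately.
Our purpose is to prove the same theorems without either part.

\subsection{Main results}

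The hypotheses are those of \cite{FK}.
\begin{itemize}
\item[(A1)] $\Omega$ is the ball $B_R=\{|x|<R\}$, and $u_0$ is radial.
\item[(A2)] Some $f_0\in C^1([0,\infty))$, positive on $(0,\infty)$, satisfies
$F_0(u):=\int_u^\infty d\eta/f_0(\eta)<\infty$ for $u>0$ and
\[
\frac{f(u)}{f_0(u)}\to1,\qquad f_0'(u)F_0(u)\to q\qquad\mbox{as }u\to\infty.
\]
\item[(A3)] Either $N\ge3$ and $q_{\rm JL}<q<q_{\rm S}$, or $3\le N\le9$ and $q=1$.
\end{itemize}
Here $q_{\rm S}:=(N+2)/4$ and $q_{\rm JL}:=\max\{1,(N-2\sqrt{N-1})/4\}$
are the exponents conjugate to $p_{\rm S}$ and $p_{\rm JL}$.
The model cases are $f_0=u^p$, with $q=p/(p-1)$, and $f_0=e^u$, with $q=1$.

\begin{theorem}[\cite{FK}]\label{thm:1}
Under \textup{(A1)--(A3)}, every global solution of \eqref{eq:P} satisfies
\[
\limsup_{t\to\infty}M(t)<\infty.
\]
\end{theorem}

\begin{theorem}[\cite{FK}]\label{thm:2}
Under \textup{(A1)--(A3)}, let $u$ be a solution of \eqref{eq:P} with $T<\infty$ such that
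\begin{equation}\label{eq:max}
M(t)=u(0,t)\quad\mbox{for all }t\in[T_0,T)\mbox{ and some }T_0\in[0,T).
\end{equation}
Then
\[
\liminf_{t\to T}\frac{F(M(t))}{T-t}>0.
\]
\end{theorem}

We keep the outline of \cite{MM,CFG,FP}, which is also that of \cite{FK}.
If $M$ grows too slowly, then rescalings of $u$ converge to a steady state of a limit equation,
and the oscillation of such steady states contradicts a bound on an intersection number.
We make two changes.

First, we compare $u$ with the regular radial steady states $\phi_a$, $\phi_a(0)=a$.
Intersections with this family are a familiar tool (see, for example, \cite{QS25}),
but here a bound independent of $a$ is needed.
We show that, at any fixed time, $u-\phi_a$ has no more sign changes than $\partial_tu$,
up to an additive constant independent of $a$.
This takes one integration by parts.
It is a statement of the same kind as P\'olya's generalization of Rolle's theorem \cite{Polya}.

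Second, we rescale $u$ by an affine map and look only backward in time.
No gradient term arises, and the rescaled nonlinear terms converge uniformly on $(-\infty,0]$ to
\begin{equation}\label{eq:g}
g(\xi):=
\begin{cases}
\big(1+(q-1)\xi\big)_+^{q/(q-1)} & \mbox{if }q>1,\\
e^\xi & \mbox{if }q=1.
\end{cases}
\end{equation}
The rescaled solutions are non-positive, vanish at one point and have bounded source terms.
The Harnack inequality therefore gives compactness for all $q$ at once.
Linear rescaling was applied to regularly varying nonlinear terms by Souplet \cite{Souplet}.
The computation leading to \eqref{eq:g} is the one used for the von Mises condition
in extreme value theory \cite[Chapter~1]{dHF}.

Apart from standard linear parabolic theory, we quote only two results, both classical:
the zero number theorem for radial solutions,
and the behavior at infinity of radial solutions of the Lane--Emden and Gelfand equations.
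Nothing from \cite{FK} is assumed.

In Section~\ref{sec:2} we reduce both theorems to one proposition.
Section~\ref{sec:3} contains the intersection bound, and Section~\ref{sec:4} the known facts that we need.
The proposition is proved in Section~\ref{sec:5}.
From now on (A1) is in force, and radial functions are also written as functions of $r=|x|$.

\section{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}\label{sec:2}

The following statement covers finite and infinite $T$ together.

\begin{proposition}\label{prop:key}
Assume \textup{(A1)--(A3)}, \eqref{eq:max} and $\limsup_{t\to T}M(t)=\infty$,
where $T\in(0,\infty]$. Then
\begin{equation}\label{eq:key}
\limsup_{t\to T}\frac{T-t}{F(M(t))}<\infty.
\end{equation}
In particular, $T<\infty$.
\end{proposition}

For global solutions, \eqref{eq:max} is automatic by a result of Ni and Sacks,
which is also used in \cite{FK}.
For completeness we prove it in Section~\ref{sec:NS}.

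\begin{proposition}[\cite{NS}]\label{prop:NS}
If \textup{(A1)} holds and $T=\infty$, then \eqref{eq:max} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:NS}, an unbounded global solution would satisfy
the hypotheses of Proposition~\ref{prop:key}. That would force $T<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $T<\infty$, the function $M$ is unbounded, and the assertion is \eqref{eq:key}.
\end{proof}

\section{Intersections with regular steady states}\label{sec:3}

For a continuous function $v$ on an interval $I$, let $Z_I[v]$ be its number of sign changes.
This is the supremum of the integers $n\ge0$ for which there are $r_0<\dots<r_n$ in $I$
with $v(r_{j-1})v(r_j)<0$ for $1\le j\le n$.
We abbreviate $Z:=Z_{(0,R)}$.

Extend $f$ by $f(\eta):=f(0)$ for $\eta<0$.
Then $f\ge0$, and $f$ is bounded and Lipschitz on each half-line $(-\infty,L]$.
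For $a\in\R$, let $\phi_a$ solve
\[
\phi''+\frac{N-1}{r}\phi'+f(\phi)=0,\qquad\phi(0)=a,\quad\phi'(0)=0.
\]
Since $(r^{N-1}\phi_a')'\le0$, the function $\phi_a$ is non-increasing.
Thus $f(\phi_a)$ is bounded, and $\phi_a$ exists on $[0,\infty)$.

\begin{proposition}\label{prop:int}
Let $U\in C^2(\overline{B_R})$ be radial,
and let $K>0$ be a Lipschitz constant of $f$ on $(-\infty,\max U]$. Then
\[
Z[U-\phi_a]\le Z[\Delta U+f(U)]+2R\sqrt K+2\qquad\mbox{for every }a\in\R.
\]
\end{proposition}

\begin{proof}
Put $v:=U-\phi_a$ and $H:=\Delta U+f(U)$, so that $H=\Delta v+f(U)-f(\phi_a)$.
Let $J=(b,d)\subset(0,R)$ be an interval with $v\ne0$ in $J$ and $v(b)=v(d)=0$.
On $J$ we have $\phi_a\le\phi_a(b)=U(b)\le\max U$, and hence $|f(U)-f(\phi_a)|\le K|v|$.
Moreover, the Cauchy--Schwarz inequality gives
\[
r^{N-1}v(r)^2\le r^{N-1}|J|\int_r^d(v')^2\,ds\le|J|\int_J(v')^2s^{N-1}\,ds
\qquad\mbox{for }r\in J.
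\]
Integrating by parts and using these two bounds, we obtain
\[
\int_JHv\,r^{N-1}\,dr\le\int_J\big(Kv^2-(v')^2\big)r^{N-1}\,dr
\le\big(K|J|^2-1\big)\int_J(v')^2r^{N-1}\,dr.
\]
So if $|J|<K^{-1/2}$, then $H$ and $v$ have opposite signs at some point of $J$.

Now let $v$ alternate in sign at $r_0<\dots<r_n$, where $n\ge2$.
The components of $\{v\ne0\}$ that contain $r_1,\dots,r_{n-1}$ are disjoint intervals of the above kind.
The signs of $v$ on them form a sequence with $n-2$ changes.
Discard the intervals of length at least $K^{-1/2}$.
There are at most $R\sqrt K$ of them, and each removal destroys at most two changes.
On each remaining interval, $H$ takes the sign opposite to that of $v$.
Hence $Z[H]\ge n-2-2R\sqrt K$.
\end{proof}

\section{Known facts}\label{sec:4}

\subsection{The zero number}

We use the theorem of Chen and Pol\'a\v cik in the following form;
see also \cite[Theorem~52.28]{QS}.

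\begin{proposition}[\cite{CP}]\label{prop:zero}
Let $v\in C^{2,1}(\overline{B_\rho}\times[t_1,t_2])$, $v\not\equiv0$, be a radial solution of
$\partial_tv=\Delta v+c(|x|,t)v$ with $c$ bounded.
Suppose that $v(\rho,\cdot)$ vanishes either everywhere or nowhere on $[t_1,t_2]$.
Then $z(t):=Z_{(0,\rho)}[v(\cdot,t)]$ is finite and non-increasing on $(t_1,t_2)$.
If $v(0,t_0)=0$, then $z(t)>z(s)$ whenever $t_1<t<t_0<s<t_2$.
In particular, for each $t\in(t_1,t_2)$, the function $v(0,\cdot)$ has at most $z(t)$ zeros in $(t,t_2)$.
\end{proposition}

\subsection{Steady states of the limit equation}

The function $g$ in \eqref{eq:g} is $C^1$ and convex,
and it satisfies $0\le g\le1$ and $0\le g'\le q$ on $(-\infty,0]$.
For $\beta\le0$, let $\Phi_\beta$ be the (non-increasing) solution of
\[
\Phi''+\frac{N-1}{r}\Phi'+g(\Phi)=0,\qquad\Phi(0)=\beta,\quad\Phi'(0)=0.
\]

\begin{proposition}[\cite{JL,Wang,Tello}]\label{prop:JL}
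Assume \textup{(A3)}. If $\beta<0$ and $g(\beta)>0$, then $Z_{(0,\infty)}[\Phi_0-\Phi_\beta]=\infty$.
\end{proposition}

\begin{proof}
We recall how this follows from the classical asymptotics for $N\ge3$
(see \cite{JL}, and \cite[Theorem~9.1]{QS} for the power case).
If $p>p_{\rm S}$, a regular radial solution of $\Delta V+V_+^p=0$ with $V(0)>0$ stays positive, and
$r^2V^{p-1}\to\frac2{p-1}\big(N-2-\frac2{p-1}\big)$ as $r\to\infty$.
A regular radial solution of $\Delta V+e^V=0$ satisfies $r^2e^V\to2(N-2)$.

Let $\Phi$ be $\Phi_0$ or $\Phi_\beta$.
If $q>1$, take $V(r)=1+(q-1)\Phi(r/\sqrt{q-1})$ and $p=q/(q-1)>p_{\rm S}$.
If $q=1$, take $V=\Phi$.
In both cases we get $r^2g'(\Phi(r))\to2q(N-2q)$.
Since $g'$ is monotone, $v:=\Phi_0-\Phi_\beta\not\equiv0$ solves
\[
v''+\frac{N-1}{r}v'+c(r)v=0,\qquad\mbox{where }r^2c(r)\to2q(N-2q).
\]
By (A3) we have $|4q-N|<2\sqrt{N-1}$, which is equivalent to $2q(N-2q)>(N-2)^2/4$.
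Sturm comparison with an Euler equation shows that $v$ has infinitely many zeros,
and they are all simple.
\end{proof}

\subsection{The maximum point of a global solution}\label{sec:NS}

\begin{proof}[Proof of Proposition~\ref{prop:NS}]
We may assume $u\not\equiv0$.
There is a time after which $u\ge k$.
This is clear if $k=0$.
If $k>0$, the solution of $\varphi'=f(\varphi)$ with $\varphi(1)=\min u(\cdot,1)>0$
lies below $u$ until it reaches $k$, and from then on the constant $k$ is a subsolution.
By the strong maximum principle and Hopf's lemma, there is $t_0>0$ such that
$u>k$ in $B_R$ and $\partial_ru(R,t)<0$ for all $t\ge t_0$.
Consequently, there is a positive non-increasing function $\delta$ on $[t_0,\infty)$ with
\begin{equation}\label{eq:one}
Z[u(\cdot,s)-b]\le1\qquad\mbox{whenever }s\ge t_0\mbox{ and }k<b\le k+\delta(s).
\end{equation}

Let $t_1>t_0+F(k+\delta(t_0))$, and suppose that $u(0,t_1)<b<M(t_1)$ for some $b$.
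Then $b>k$ and $Z[u(\cdot,t_1)-b]\ge2$.
Follow the solution of $\varphi'=f(\varphi)$, $\varphi(t_1)=b$, backward in time,
noting that $F(\varphi(t))=F(b)+t_1-t$.
Either $\varphi$ reaches $k$ at a time in $[t_0,t_1)$, or $k<\varphi(t_0)<k+\delta(t_0)$.
In both cases there is $s\in[t_0,t_1)$ with $k<\varphi(s)\le k+\delta(s)$.
On $\partial B_R$, the function $u-\varphi$ is negative for times in a neighborhood of $[s,t_1]$.
Proposition~\ref{prop:zero} and \eqref{eq:one} then give $Z[u(\cdot,t_1)-b]\le1$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:5}

\subsection{Two lemmas}

The first lemma carries the bound of Proposition~\ref{prop:int} forward in time.
Its first assertion is well known; compare \cite{NS} and \cite[Lemma~23.12]{QS}.

\begin{lemma}\label{lem:int}
If $\limsup_{t\to T}M(t)=\infty$, then there are $T_1\in(0,T)$ and $N_0<\infty$ such that
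\[
\partial_tu(0,t)\ne0\quad\mbox{and}\quad Z[u(\cdot,t)-\phi_a]\le N_0
\qquad\mbox{for all }t\in[T_1,T)\mbox{ and }a\in\R.
\]
\end{lemma}

\begin{proof}
By Schauder theory, $\partial_tu$ is a classical solution of $\partial_tv=\Delta v+f'(u)v$,
and it vanishes on $\partial B_R$.
The function $u-\phi_a$ also solves a linear equation of this form,
with a coefficient bounded on compact time intervals,
and it has the constant boundary value $k-\phi_a(R)$.
Neither function vanishes identically on a time interval,
for otherwise $u$ would be stationary from then on.
So Proposition~\ref{prop:zero} applies to both.

Fix $t_0\in(0,T)$.
Then $Z[\partial_tu(\cdot,t_0)]<\infty$, and $\partial_tu(0,\cdot)$ has finitely many zeros in $(t_0,T)$.
Choose $T_1\in(t_0,T)$ beyond these zeros.
Proposition~\ref{prop:int} with $U=u(\cdot,t_0)$ gives, for $t\ge t_0$,
\[
Z[u(\cdot,t)-\phi_a]\le Z[u(\cdot,t_0)-\phi_a]\le Z[\partial_tu(\cdot,t_0)]+2R\sqrt K+2=:N_0,
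\]
and $N_0$ does not depend on $a$.
\end{proof}

The second lemma identifies the limit of the nonlinear term.
By (A2), $f_0$ is increasing for large arguments, and it is unbounded because $F_0$ is finite.
Put
\[
\sigma(a):=f_0(a)F_0(a),\qquad g_a(\xi):=\frac{f(a+\sigma(a)\xi)}{f_0(a)}.
\]

\begin{lemma}\label{lem:g}
Assume \textup{(A2)} with $q\ge1$. Then $g_a\to g$ uniformly on $(-\infty,0]$ as $a\to\infty$.
\end{lemma}

\begin{proof}
We have $\sigma'=f_0'F_0-1\to q-1$, and so $\sigma(a)/a\to q-1$.
Fix $\xi_0<0$ with $1+(q-1)\xi_0>0$, and write $\eta=a+\sigma(a)\xi$.
Uniformly for $\xi\in[\xi_0,0]$, we have $\eta\to\infty$ and,
by the mean value theorem, $\sigma(\eta)/\sigma(a)\to1+(q-1)\xi$. Hence
\[
\frac{d}{d\xi}\log f_0(\eta)=f_0'(\eta)F_0(\eta)\,\frac{\sigma(a)}{\sigma(\eta)}
\to\frac{q}{1+(q-1)\xi}=\frac{d}{d\xi}\log g(\xi).
\]
Integration from $\xi=0$ gives $f_0(\eta)/f_0(a)\to g(\xi)$.
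Since $f/f_0\to1$, it follows that $g_a\to g$ uniformly on $[\xi_0,0]$.

For all large $b$ we have $\sup_{(-\infty,b]}f\le2f_0(b)$.
Taking $b=a+\sigma(a)\xi_0$, we see that $g_a$ and $g$ both take values in $[0,3g(\xi_0)]$
on $(-\infty,\xi_0]$ when $a$ is large.
The lemma follows, because $g(\xi_0)$ can be made arbitrarily small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
By \eqref{eq:max} and Lemma~\ref{lem:int}, $M'$ has no zero near $T$.
Since $M$ is unbounded, it increases to $\infty$.
Enlarge $T_1$ so that $T_1\ge T_0$ and $f_0$ is increasing on $[M(T_1),\infty)$.
Then $m(t):=F_0(M(t))$ decreases to $0$ on $[T_1,T)$.

Suppose that \eqref{eq:key} fails.
Since $F/F_0\to1$ at infinity, there are $s_i\in[T_1,T)$ with $s_i\to T$ and $T-s_i>2i\,m(s_i)$.

\medskip\noindent
\emph{Step 1. Choice of times.}
The function $m(t)+(t-s_i)/i$ equals $m(s_i)$ at $t=s_i$,
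and it exceeds $2m(s_i)$ at $t=s_i+2i\,m(s_i)<T$.
Let $t_i$ be the first time after $s_i$ at which it equals $2m(s_i)$. Then
\begin{equation}\label{eq:slow}
t_i-s_i\ge i\,m(t_i),\qquad
m(t)-m(t_i)\le\frac{t_i-t}{i}\quad\mbox{for }t\in[s_i,t_i].
\end{equation}
Put $M_i:=M(t_i)\to\infty$, $\lambda_i:=m(t_i)^{1/2}\to0$
and $\sigma_i:=\sigma(M_i)=f_0(M_i)\lambda_i^2$. Define
\[
w_i(y,\tau):=\frac{u(\lambda_iy,\,t_i+\lambda_i^2\tau)-M_i}{\sigma_i}
\qquad\mbox{for }|y|<R/\lambda_i,\ \ -i\le\tau\le0.
\]
By \eqref{eq:slow}, the times $t=t_i+\lambda_i^2\tau$ lie in $[s_i,t_i]$.
As $M$ is increasing, we have
\begin{equation}\label{eq:wi}
\partial_\tau w_i=\Delta w_i+g_{M_i}(w_i),\qquad w_i\le0,\qquad w_i(0,0)=0.
\end{equation}
The monotonicity of $f_0$ and \eqref{eq:slow} also give
\begin{equation}\label{eq:center}
|w_i(0,\tau)|=\frac{M_i-M(t)}{\lambda_i^2f_0(M_i)}
\le\frac1{\lambda_i^2}\int_{M(t)}^{M_i}\frac{d\eta}{f_0(\eta)}
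=\frac{m(t)-m(t_i)}{\lambda_i^2}\le\frac{|\tau|}{i}.
\end{equation}

\medskip\noindent
\emph{Step 2. Compactness.}
By Lemma~\ref{lem:g}, $0\le g_{M_i}\le2$ on $(-\infty,0]$ for large $i$.
Fix $\rho>0$.
For large $i$, let $h_i$ solve $\partial_\tau h_i=\Delta h_i+g_{M_i}(w_i)$
in $B_{2\rho}\times(-4,0]$, with zero data on the parabolic boundary.
Then $0\le h_i\le8$.
By \eqref{eq:wi}, $h_i-w_i$ is a non-negative solution of the heat equation,
and its value at $(0,0)$ is at most $8$.
The Harnack inequality yields
\[
0\le-w_i\le h_i-w_i\le C(N,\rho)\qquad\mbox{in }B_\rho\times[-3,-1].
\]
By interior parabolic estimates, a subsequence of $\{w_i\}$ converges locally uniformly
in $\R^N\times(-3,-1)$ to a radial function $w\le0$.
By Lemma~\ref{lem:g} and \eqref{eq:center},
\[
\partial_\tau w=\Delta w+g(w),\qquad w(0,\tau)=0\quad\mbox{for all }\tau\in(-3,-1).
\]
The solution $w$ is classical, since $g$ is $C^1$.

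\medskip\noindent
\emph{Step 3. The limit is $\Phi_0$.}
The function $v:=w-\Phi_0$ solves $\partial_\tau v=\Delta v+cv$ with $0\le c\le q$,
and $v(0,\cdot)\equiv0$.
Suppose that $v(\rho,\tau_0)\ne0$ for some $\rho>0$ and some $\tau_0$.
Then Proposition~\ref{prop:zero} applies in $B_\rho$ on a short time interval around $\tau_0$.
It allows $v(0,\cdot)$ only finitely many zeros near $\tau_0$, which is absurd.
Hence $w\equiv\Phi_0$.

\medskip\noindent
\emph{Step 4. Counting intersections.}
Fix $\beta<0$ with $g(\beta)>0$, and put
\[
a_i:=M_i+\beta\sigma_i,\qquad\psi_i(r):=\frac{\phi_{a_i}(\lambda_ir)-M_i}{\sigma_i}.
\]
Then $\psi_i\le\psi_i(0)=\beta$ and
\[
\psi_i'(r)=-r^{1-N}\int_0^rs^{N-1}g_{M_i}(\psi_i(s))\,ds,
\]
so that $|\psi_i'(r)|\le2r/N$ for large $i$.
The Arzel\`a--Ascoli theorem, Lemma~\ref{lem:g} and the uniqueness of $\Phi_\beta$
show that $\psi_i\to\Phi_\beta$ locally uniformly. Therefore
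\[
\frac{u(\lambda_ir,\,t_i-2\lambda_i^2)-\phi_{a_i}(\lambda_ir)}{\sigma_i}
=w_i(r,-2)-\psi_i(r)\to\Phi_0(r)-\Phi_\beta(r)\qquad\mbox{for every }r>0.
\]
By Lemma~\ref{lem:int}, the left-hand side changes sign at most $N_0$ times on $(0,R/\lambda_i)$.
Such a bound is preserved under pointwise limits, so $Z_{(0,\infty)}[\Phi_0-\Phi_\beta]\le N_0$.
This contradicts Proposition~\ref{prop:JL} and proves \eqref{eq:key}.
\end{proof}

\end{document}
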